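\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Dol}{\mathrm{Dol}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\db}{\bar\partial}

\begin{document}

\title[A short proof of absolute lifting]{Pseudo-curvature of isomonodromic families:\\ short proofs of absolute lifting, spectral flatness, and nilpotent rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An isomonodromic family of semisimple flat bundles on the fibers of a smooth projective morphism gives a family of Higgs bundles. Hu--Shi--Zuo proved that if this Higgs family is holomorphic over a simply connected base, then it comes from a harmonic bundle on the total space. We give a short proof that uses no deformation theory. It rests on the Bianchi identity for Simpson's pseudo-curvature and one integration by parts, and it only needs the quadratic differential $\tr(\theta^2)$ to vary holomorphically. We then deduce their two other main theorems, on the Gauss--Manin flatness of the spectral one-form and on the rigidity of nilpotence.
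\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $f:X\to S$ be a smooth projective morphism of complex manifolds with connected fibers of dimension $n\ge1$. A relatively ample line bundle provides a closed real $(1,1)$-form $\omega$ on $X$ that is K\"ahler on the fibers. On each fiber, harmonic metrics turn semisimple flat bundles into polystable Higgs bundles \cite{Cor,Sim92}. The latter are parametrized by Simpson's moduli space $M_{\Dol}(X/S)$ \cite{Sim94}. We work in the following setting of Hu--Shi--Zuo \cite{HShZ}.

\begin{setup}\label{setup}
Transport a semisimple flat bundle on a fiber $X_0$ to the other fibers, keeping its monodromy fixed. The corresponding Higgs bundles $(E_s,\theta_s)$ define a section
\[
\sigma_{\Dol}:S\longrightarrow M_{\Dol}(X/S).
\]
If it is multivalued, we pass to the universal cover of $S$. For an analytic subvariety $U\subset S$, let $p:X_U\to U$ be the restricted family.
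\end{setup}

The section $\sigma_{\Dol}$ need not be holomorphic. Theorems A, B and C of \cite{HShZ} describe what happens along a subvariety on which it is. The aim of this note is to prove all three more simply.

\subsection{Absolute lifting}

The main theorem is the following. As in \cite[Theorem~2.5]{HShZ}, the isomonodromic family over $U$ is given by a flat bundle $(V,\nabla)$ on $X_U$. Over a ball such a bundle always exists, since $X_U$ then retracts onto a fiber.

\begin{thmx}[=Theorem~\ref{thm:lift}]\label{A}
Suppose that $\sigma_{\Dol}$ is holomorphic on a simply connected complex manifold $U$. Then $(V,\nabla)$ has a fiberwise harmonic metric that makes it a harmonic bundle on $X_U$. In particular, the $(E_u,\theta_u)$ are the restrictions of one Higgs bundle on $X_U$, and the metric solves its Hitchin--Simpson equation.
\end{thmx}

The proof in \cite{HShZ} starts from an obstruction criterion and a gauge normal form, imported from the deformation theory of \cite{HSuZ,HSYZ}. It checks the Higgs equations component by component for stable bundles, and reaches the polystable case by splitting the deformation complex.

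We need none of these steps. All the equations together say that one two-form vanishes, the pseudo-curvature $G$ of \cite[\S1]{Sim92}. An integration by parts expresses the $L^2$-norm of the mixed part of $G$ through the antiholomorphic derivative of $\tr(\theta^2)$ (Proposition~\ref{prop:key}). This identity does not require stability. Once the mixed part is zero, the Bianchi identity and Schur's lemma make $G$ scalar on each irreducible summand. The scalar is removed by the same rescaling of the metric as in \cite{HShZ}.

Several earlier results are close to this argument. For families of curves and monodromy with trivial centralizer, To\v{s}i\'c \cite[\S3]{Tos}, building on Toledo \cite{Tol}, showed that fiberwise harmonic maps of constant energy form a pluriharmonic map on the total space. The norm that we compute is, up to a constant, the one in Huang's formula for the Levi form of the energy \cite{Huang}. For curves, Hu--Sun--Zuo \cite{HSuZ} and Collier--Toulisse--Wentworth \cite{CTW} related the failure of holomorphicity to the differential of the Hitchin map. The horizontal lifts that we use, and the symmetry of their Kodaira--Spencer tensors, go back to Siu and Schumacher \cite{Sch}. We do not treat the supplementary statement over Artin rings \cite[Theorem~2.7]{HShZ}.

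\subsection{Spectral flatness}

The eigenvalues of the $\theta_u$ sweep out the relative spectral variety, which carries a tautological relative one-form.

\begin{thmx}[=Theorem~\ref{thm:flat}]\label{B}
Suppose that $\sigma_{\Dol}$ is holomorphic on an irreducible analytic subvariety $U\subset S$. On a resolution of any irreducible component of the relative spectral variety, the class of the spectral one-form is Gauss--Manin flat.
\end{thmx}

We deduce this from Theorem~\ref{A} along the route suggested in \cite[Remark~3.5]{HShZ}. The device of writing an eigenvalue as a trace against a projector is also taken from that paper.

\subsection{Rigidity of nilpotence}

The last theorem was conjectured in \cite{HSYZ}.

\begin{thmx}[=Theorem~\ref{thm:nil}]\label{C}
Suppose that $\sigma_{\Dol}$ is holomorphic on an irreducible analytic subvariety $U\subset S$ containing $0$. If $\theta_0$ is nilpotent, then so is $\theta_u$ for every $u\in U$.
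\end{thmx}

As in \cite{HShZ}, the reason is that the $L^2$-norm of the eigenvalues is constant. We compute this norm on $X$ itself, using an analogue of the canonical currents in Eyssidieux's work \cite{Eys}. This avoids Theorem~\ref{B}, resolution of singularities, curve selection and the continuity of degenerating cycles.

\medskip
\noindent\textbf{AI Declaration:} This note was written by an AI system.

\section{Pseudo-curvature and absolute lifting}\label{sec:lift}

We first record the identities satisfied by an arbitrary metric on a flat bundle. We then prove the integral formula and deduce Theorem~\ref{A}.

\subsection{The pseudo-curvature}

Let $(V,\nabla)$ be a flat bundle on a complex manifold, and let $h$ be any Hermitian metric on it. Let $\nabla^{\star}$ be the adjoint connection, which is also flat. Decompose by type:
\[
D_h:=\tfrac12(\nabla+\nabla^\star)=\partial_h+\db_h,
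\qquad
\Psi:=\tfrac12(\nabla-\nabla^\star)=\Theta+\Theta^\star .
\]
Here $(A\otimes\alpha)^\star=A^\star\otimes\bar\alpha$ for an endomorphism $A$ and a form $\alpha$. Following \cite[\S1]{Sim92}, put
\[
D'':=\db_h+\Theta,\qquad D':=\partial_h+\Theta^\star,\qquad G:=(D'')^2 .
\]
Thus $\nabla=D'+D''$. These operators act on $\End V$-valued forms by graded commutators.

\begin{lem}\label{lem:G}
The pseudo-curvature $G$ satisfies
\begin{gather}
G^{2,0}=\Theta\wedge\Theta,\qquad
G^{1,1}=\db_h\Theta=-(G^{1,1})^\star,\qquad
G^{0,2}=\db_h^2=(G^{2,0})^\star,\label{eq:types}\\
D''G=0,\qquad \nabla G=0.\label{eq:bianchi}
\end{gather}
If $G=0$, then $(V,\db_h,\Theta)$ is a Higgs bundle, $D_h\Theta=0$, and $F_{D_h}+[\Theta,\Theta^\star]=0$.
\end{lem}

\begin{proof}
The flatness of $D_h\pm\Psi$ gives $D_h\Psi=0$ and $F_{D_h}=-\Psi\wedge\Psi$. Comparing types,
\[
\partial_h\Theta=0,\qquad
\partial_h\Theta^\star=-\db_h\Theta,\qquad
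\partial_h^2=-\Theta\wedge\Theta,\qquad
\db_h^2=-\Theta^\star\wedge\Theta^\star .
\]
Since $(\Theta\wedge\Theta)^\star=-\Theta^\star\wedge\Theta^\star$, these relations give \eqref{eq:types} and the last assertion. They also give $(D')^2=-G$. An operator commutes with its own square, so $D''G=D'G=0$.
\end{proof}

We use two standard facts.

\begin{enumerate}
\item[(F1)] An irreducible flat bundle on a compact K\"ahler manifold has a metric with $D_h^*\Psi=0$, unique up to a constant factor \cite{Cor}. This \emph{harmonic} metric has $G=0$, and $(V,\db_h,\Theta)$ is the associated Higgs bundle \cite[\S1]{Sim92}. In a family, the implicit function theorem gives a smooth choice of harmonic metrics; Appendix~\ref{app} recalls the argument.
\item[(F2)] The characteristic polynomial of the Higgs field is a holomorphic function on $M_{\Dol}(X/S)$, with values in fiberwise symmetric differentials. This is the Hitchin map \cite[\S6]{Sim94}.
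\end{enumerate}

\subsection{An integral formula for the mixed part}

Let $U$ be a complex manifold, and let $h$ be a smooth fiberwise harmonic metric on the flat bundle $(V,\nabla)$ over $X_U$. Form $\Theta$ and $G$ on the total space $X_U$. On each fiber $X_u$ they restrict to $\theta_u$ and $0$.

Take holomorphic coordinates $(z^1,\dots,z^n,t^1,\dots,t^m)$ with $p(z,t)=t$. The indices $a,b,c,d$ refer to the $z$-coordinates and are summed when repeated. Put $\Theta_a=\Theta(\partial/\partial z^a)$. The relative quadratic differential $q:=\tr(\theta^2)$ has components
\[
q_{ab}=\tr(\Theta_a\Theta_b).
\]
By (F2), \emph{if $\sigma_{\Dol}|_U$ is holomorphic, then the $q_{ab}$ are holomorphic in $(z,t)$}. This is our only use of the hypothesis.

Fix $j$, and let $W=\partial/\partial t^j+W^b\,\partial/\partial z^b$ be the unique $(1,0)$-lift of $\partial/\partial t^j$ that is $\omega$-orthogonal to the fibers. It is defined along whole fibers. Write $\omega=i\,\omega_{a\bar c}\,dz^a\wedge d\bar z^c+i\,\omega_{j\bar c}\,dt^j\wedge d\bar z^c+\cdots$, let $(\omega^{\bar ca})$ be the inverse of $(\omega_{a\bar c})$, and define the Kodaira--Spencer tensor by
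\[
\eta^b_{\bar c}:=\partial_{\bar c}W^b,\qquad \eta^{ab}:=\omega^{\bar ca}\eta^b_{\bar c}.
\]
Differentiating the orthogonality relation $\omega_{j\bar d}+W^b\omega_{b\bar d}=0$ gives
\[
\eta^b_{\bar c}\,\omega_{b\bar d}=-\partial_{\bar c}\omega_{j\bar d}-W^b\partial_{\bar c}\omega_{b\bar d}.
\]
The right side is symmetric in $c,d$ because $d\omega=0$. Hence $\eta^{ab}=\eta^{ba}$.

\begin{prop}\label{prop:key}
The one-forms $\gamma:=(\iota_WG)|_{X_u}$ and $\delta:=(\iota_{\overline W}G)|_{X_u}$ satisfy
\begin{equation}\label{eq:key}
\|\gamma\|_{L^2}^2=\|\delta\|_{L^2}^2
=-\frac12\int_{X_u}\eta^{ab}\;\overline W(q_{ab})\,\frac{\omega^n}{n!}.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:types} we have $\delta=(\gamma^{1,0})^\star-(\gamma^{0,1})^\star$. Therefore
\begin{equation}\label{eq:norm}
\|\gamma\|_{L^2}^2=\|\delta\|_{L^2}^2=i\int_{X_u}\tr(\gamma\wedge\delta)\wedge\frac{\omega^{n-1}}{(n-1)!}.
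\end{equation}

The form $\delta$ is $D''$-closed on $X_u$. Indeed, $G$ vanishes on all fibers, so locally $G=\sum_k(dt^k\wedge A_k+d\bar t^k\wedge B_k)$, and then $\delta=B_j|_{X_u}$. Contracting $D''G=0$ with $\overline W$ and restricting to $X_u$ leaves $D''\delta=0$.

Next put $g:=\Theta(W)$. On $X_U$ we have
\[
\iota_W(\Theta\wedge\Theta)=-[\Theta,g],
\qquad
\iota_W\db_h\Theta=\Theta(\db W)-\db_hg .
\]
Adding these and restricting to $X_u$ gives
\begin{equation}\label{eq:gamma}
\gamma=\eta^b_{\bar c}\,\Theta_b\,d\bar z^c-D''g .
\end{equation}

Insert \eqref{eq:gamma} in \eqref{eq:norm}. Since $\tr(D''g\wedge\delta)=\db\tr(g\delta)$, the term $D''g$ contributes nothing, by Stokes' theorem. The other term has type $(0,1)$, so it pairs only with
\[
\delta^{1,0}=(\iota_{\overline W}\db_h\Theta)|_{X_u}=(D_{h,\overline W}\Theta_a)\,dz^a .
\]
Hence
\[
\|\gamma\|_{L^2}^2=-\int_{X_u}\eta^{ab}\,\tr\bigl(\Theta_b\,D_{h,\overline W}\Theta_a\bigr)\frac{\omega^n}{n!}.
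\]
As $\eta^{ab}$ is symmetric, the integrand equals $\frac12\eta^{ab}\,\overline W\tr(\Theta_a\Theta_b)$.
\end{proof}

\subsection{The lifting theorem}

\begin{thm}\label{thm:lift}
Let $U$ be a simply connected complex manifold, and let $(V,\nabla)$ be the flat bundle on $X_U$ of the isomonodromic family. Assume that $\sigma_{\Dol}|_U$ is holomorphic, or only that $q$ is holomorphic on $X_U$. Then there is a smooth fiberwise harmonic metric $h$ for which, on $X_U$,
\[
\db_h^2=0,\qquad \db_h\Theta=0,\qquad \Theta\wedge\Theta=0,\qquad F_{D_h}+[\Theta,\Theta^\star]=0 .
\]
The relative part of $\Theta$ is the given Higgs field $(\theta_u)_{u\in U}$, and $D_h\Theta=0$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:G}, it is enough to find a fiberwise harmonic $h$ with $G=0$.

\smallskip
\noindent\textbf{Step 1: the metric.}
The map $\pi_1(X_u)\to\pi_1(X_U)$ is onto, so $V$ is a direct sum of flat bundles that are irreducible on every fiber. On each summand choose a smooth fiberwise harmonic metric, by (F1). Its form $\tr\Psi$ is real and closed. Hence the fiber integral $p_*(\tr\Psi\wedge\omega^n)$ is a closed real one-form on $U$, and it is exact. Multiplying the metric by $e^\varphi$, with $\varphi\in C^\infty(U,\mathbb R)$, subtracts $\frac12d\varphi\cdot\id$ from $\Psi$. Since $v:=p_*(\omega^n)$ is a positive constant, we can choose $\varphi$ so that the fiber integral vanishes. Its $(1,0)$-part then gives
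\begin{equation}\label{eq:normal}
p_*(\tr\Theta\wedge\omega^n)=0\quad\text{on each summand.}
\end{equation}
Let $h$ be the orthogonal sum of these metrics.

\smallskip
\noindent\textbf{Step 2: vanishing of $G$.}
Apply Proposition~\ref{prop:key} to the whole bundle $V$. Since $\overline W(q_{ab})=0$, we get $\gamma=\delta=0$ for every $j$ and $u$. As $G$ also vanishes on the fibers, in real coordinates $s^k$ on $U$ it has the form
\[
G=\sum_{k<l}G_{kl}\,ds^k\wedge ds^l .
\]
Contracting $\nabla G=0$ with a vertical vector shows that each $G_{kl}$ is $\nabla$-parallel along the fibers.

Now consider one summand, of rank $r$. It is preserved by $G$, and Schur's lemma gives $G=p^*\beta\cdot\id$ on it, for a two-form $\beta$ on $U$. By \eqref{eq:types} we have $\tr G=\db\tr\Theta$. So \eqref{eq:normal} yields
\[
rv\,\beta=p_*(\tr G\wedge\omega^n)=\db\,p_*(\tr\Theta\wedge\omega^n)=0 .\qedhere
\]
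\end{proof}

\section{Closed eigenforms and spectral flatness}\label{sec:flat}

Let $U\subset S$ be an irreducible analytic subvariety on which $\sigma_{\Dol}$ is holomorphic, and let $r$ now be the rank of the whole bundle. At each point, a Higgs field is a commuting family of endomorphisms. It therefore has $r$ joint eigenvalues, counted with multiplicity. They are covectors, and their unordered tuple depends continuously on the commuting family.

\begin{defi}[{\cite[Definitions~3.1 and~3.2]{HShZ}}]\label{def:flat}
The \textbf{relative spectral variety} $\Sigma\subset T^*(X_U/U)$ is the reduced analytic set of joint eigenvalues of the $\theta_u$. Let $\widehat\Sigma$ be a resolution of an irreducible component, and let $U^\circ\subset U_{\mathrm{reg}}$ be a dense open set over which $\widehat\Sigma$ is smooth and projective. The tautological form pulls back to a relative one-form $\widehat\alpha$ on $\widehat\Sigma$. The spectral one-form is \textbf{flat} if, for every component, the section $u\mapsto[\widehat\alpha_u]\in H^1(\widehat\Sigma_u,\mathbb C)$ is Gauss--Manin flat on $U^\circ$.
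\end{defi}

Over a ball $B\subset U_{\mathrm{reg}}$, Theorem~\ref{thm:lift} gives a Higgs field $\Theta$ on $X_B$. Denote its joint eigenvalues by $\alpha_1,\dots,\alpha_r$. Their vertical parts are the joint eigenvalues of the $\theta_u$. Outside a nowhere dense analytic discriminant $\Delta\subset X_B$, the number of distinct $\alpha_k$ and the number of distinct vertical parts are both constant. Locally on $X_B\setminus\Delta$, the $\alpha_k$ are holomorphic one-forms, and the projectors onto their generalized eigenspaces are holomorphic.

\begin{lem}\label{lem:closed}
The local one-forms $\alpha_k$ on $X_B\setminus\Delta$ are closed.
\end{lem}

\begin{proof}
Let $P$ be the projector belonging to $\alpha_k$, so that $\operatorname{rank}(P)\,\alpha_k=\tr(P\Theta)$. Since $D_h\Theta=0$, we have $d\tr(P\Theta)=\tr(D_hP\wedge\Theta)$. The relation $P^2=P$ shows that $D_hP$ exchanges $\operatorname{im}P$ and $\ker P$, while $\Theta$ preserves both. So the trace is zero.
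\end{proof}

\begin{thm}\label{thm:flat}
If $\sigma_{\Dol}$ is holomorphic on the irreducible analytic subvariety $U$, then its spectral one-form is flat.
\end{thm}

\begin{proof}
Take a ball $B\subset U^\circ$. Let $Z$ be the part of $\widehat\Sigma$ over $B$, with projection $\pi:Z\to X_B$. Continuity of the eigenvalues makes $\Sigma\to X_U$ an open map. Hence the preimage of $\Delta$ is nowhere dense in $\Sigma|_B$, and $\pi^{-1}(\Delta)$ is a nowhere dense analytic subset of $Z$.

A point $z\in Z\setminus\pi^{-1}(\Delta)$ determines a relative eigenvalue at $\pi(z)$. Let $I$ be the set of those $k$ for which it is the vertical part of $\alpha_k$. This set is nonempty and locally constant in $z$. The form
\[
A:=\frac1{|I|}\sum_{k\in I}\pi^*\alpha_k
\]
does not depend on the local numbering. By Lemma~\ref{lem:closed}, it is a closed holomorphic one-form on $Z\setminus\pi^{-1}(\Delta)$, and its relative part is $\widehat\alpha$.

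The eigenvalues of $\Theta$ are locally bounded on $X_B$. By Riemann's extension theorem, $A$ extends holomorphically to $Z$. By continuity, the extension is closed and has relative part $\widehat\alpha$. Thus all the classes $[\widehat\alpha_u]$, $u\in B$, are restrictions of the single class $[A]\in H^1(Z,\mathbb C)$, which proves flatness.
\end{proof}

\section{Spectral energy and nilpotent rigidity}\label{sec:nil}

For $s\in S$, let $a_1,\dots,a_r$ be the joint eigenvalues of $\theta_s$, and define
\[
e(s):=\int_{X_s}i\sum_{k=1}^r a_k\wedge\bar a_k\wedge\omega^{n-1}.
\]
This function is continuous on $S$, by (F1) over balls in $S$ and the continuity of eigenvalues. The integrand is nonnegative. So $e(s)=0$ exactly when all the eigenvalues vanish, that is, when $\theta_s$ is nilpotent.

\begin{thm}\label{thm:nil}
If $\sigma_{\Dol}$ is holomorphic on the irreducible analytic subvariety $U$, then $e$ is constant on $U$. In particular, if $\theta_u$ is nilpotent for one $u\in U$, then it is nilpotent for all $u\in U$.
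\end{thm}

\begin{proof}
Since $U_{\mathrm{reg}}$ is connected and dense in $U$, it suffices to work over a ball $B\subset U_{\mathrm{reg}}$. In the notation of Section~\ref{sec:flat}, put
\[
\tau:=i\sum_{k=1}^r\alpha_k\wedge\bar\alpha_k .
\]
This form is continuous on $X_B$. By Lemma~\ref{lem:closed}, it is smooth and closed off $\Delta$.

It is then closed as a current on $X_B$. To see this, work locally, with $\Delta\subset\{F=0\}$ for a holomorphic function $F\not\equiv0$. Set $\chi_\varepsilon=\chi(|F|/\varepsilon)$, where $\chi$ is smooth, vanishes near $0$, and equals $1$ on $[1,\infty)$. Then $|d\chi_\varepsilon|\le C|dF|/|F|$. The bound is locally integrable, because $\log|F|$ is subharmonic and so has locally integrable gradient. By dominated convergence, $\chi_\varepsilon\tau\to\tau$ and $d(\chi_\varepsilon\tau)=d\chi_\varepsilon\wedge\tau\to0$ in $L^1_{\mathrm{loc}}$.

Proper push-forward of currents commutes with $d$. Hence the continuous function $e|_B=p_*(\tau\wedge\omega^{n-1})$ has zero differential, and it is constant.
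\end{proof}

\begin{rmk}
There is a converse. If the $\theta_u$ are nilpotent along a complex submanifold $U$, then $q=0$ on $X_U$. Theorem~\ref{thm:lift} then gives an absolute lift over every ball in $U$, so $\sigma_{\Dol}|_U$ is holomorphic.
\end{rmk}

\appendix
\section{Smooth choice of fiberwise harmonic metrics}\label{app}

The following standard fact is assumed in \cite{HShZ}. We include its proof for completeness.

\begin{lem}
Let $U$ be a complex manifold. A flat bundle on $X_U$ that is irreducible on every fiber has a smooth metric that is harmonic on every fiber.
\end{lem}

\begin{proof}
Near a point $0\in U$, Ehresmann's theorem and parallel transport identify the family with a fixed flat bundle on a fixed compact manifold. Only the Riemannian metric and its volume form $\mu_u$ vary, and they vary smoothly.

Let $h_0$ be harmonic for $u=0$. Let $\mathcal B^k$ be the space of $h_0$-self-adjoint endomorphisms $s$ of class $C^{k,1/2}$ with $\int\tr(s)\,\mu_0=0$. For $h=h_0e^s$, put
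\[
\Phi(u,s):=\frac{\mu_u}{\mu_0}\,e^{s/2}\,(D_h^*\Psi)\,e^{-s/2},
\]
where the formal adjoint uses the Riemannian metric at $u$. Since $\tr D_h^*\Psi=d^*\tr\Psi$, this is a smooth family of maps $\mathcal B^{k+2}\to\mathcal B^k$. With $\Psi_\nu$ the components of $\Psi$ in a real orthonormal frame, the derivative in $s$ at $(0,0)$ is
\[
s\longmapsto-\tfrac12\Bigl(D_{h_0}^*D_{h_0}s+\sum_\nu[\Psi_\nu,[\Psi_\nu,s]]\Bigr).
\]
This operator is elliptic and self-adjoint. Its kernel consists of flat endomorphisms, which are scalars. It is therefore an isomorphism $\mathcal B^{k+2}\to\mathcal B^k$. The implicit function theorem and elliptic regularity give a smooth family of harmonic metrics near $0$.

By uniqueness, two such local families differ by a positive function on the base. A partition of unity on $U$ therefore patches them to a fiberwise harmonic metric.
\end{proof}

\end{document}
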